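\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\Aut{Aut}
\newcommand\mA{\mathcal A}
\newcommand\mB{\mathcal B}
\newcommand\mV{\mathcal V}
\newcommand\sm{\smallsetminus}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Reconstruction from fine disjointness graphs]{Reconstruction of manifolds from fine disjointness graphs, and Ivanov's metaconjecture for homeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed manifold of dimension at least two can be recovered from the disjointness graph of any isotopy invariant family of nondegenerate proper subcontinua, provided only that the graph is connected. Once complementary regions containing no member of the family are filled in, every isomorphism between two such graphs is induced by a unique homeomorphism. For disjointness graphs on closed manifolds, this proves the analogue of Ivanov's metaconjecture for homeomorphism groups. In particular, a single isotopy class of two-sided hypersurfaces, or of tame knots in a $3$--manifold, determines the ambient manifold. Finally, we prove that the fine curve graph of a closed orientable surface of genus at least two interprets second order arithmetic.
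\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ and $N$ denote closed, connected topological manifolds whose dimensions are at least two. This paper asks how much of $M$ is remembered by a family of its compact subsets, if all that we record is which pairs are disjoint.

For isotopy classes on surfaces, the answer is well understood. Ivanov~\cite{Iv97} proved that automorphisms of the curve graph come from mapping classes. His metaconjecture~\cite{Iv06} predicts the same for every sufficiently rich object naturally associated to a surface. Brendle and Margalit~\cite{BM} established this for a general class of disjointness complexes of connected subsurfaces.

The counterpart for homeomorphism groups concerns actual subsets rather than isotopy classes. The basic example is the \emph{fine curve graph} of Bowden, Hensel and Webb~\cite{BHW}. Its vertices are the essential simple closed curves on a surface, and its edges join disjoint curves. Long, Margalit, Pham, Verberne and Yao~\cite{LMPVY} proved that for a closed orientable surface of genus at least two, its automorphisms are exactly the homeomorphisms. They built on a theorem of Farb and Margalit for the graph in which inessential curves are also allowed. Later work treats nonorientable surfaces~\cite{KK}, punctured spheres~\cite{SWWZ}, and graphs in which adjacent curves may meet once~\cite{LRW,BMS}.

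These results proceed one graph at a time, and rely on arbitrarily small vertices or on the topology of curves in surfaces. We settle the question for all disjointness graphs of nondegenerate continua in closed manifolds. The vertices may be essential, wild, or of different dimensions, and they may have interior.

\subsection{Main results}

A \emph{continuum} is a nonempty compact connected set. A \emph{system} on $M$ is a nonempty set $\mA$ of proper subcontinua of $M$, each with more than one point, which is invariant under the identity component $\Homeo_0(M)$. The graph $\Gamma(\mA)$ has vertex set $\mA$, and two vertices are adjacent when they are disjoint. We call $\mA$ \emph{connected} if $\Gamma(\mA)$ is connected. We call it \emph{reduced} if for each $a\in\mA$, every component of $M\sm a$ contains a vertex.

\begin{thm}\label{thm:main}
Let $\mA$ and $\mB$ be connected, reduced systems on $M$ and $N$. For every isomorphism $\phi\colon\Gamma(\mA)\to\Gamma(\mB)$, there is a unique homeomorphism $f\colon M\to N$ such that $\phi(a)=f(a)$ for all $a\in\mA$.
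\end{thm}

The dimensions of $M$ and $N$ are not assumed to be equal. In this setting, ``sufficiently rich'' turns out to mean exactly ``connected''. Write $\Homeo(M,\mA)$ for the group of homeomorphisms that preserve $\mA$.

\begin{cor}\label{cor:iff}
For a reduced system $\mA$, the natural map
\[\Homeo(M,\mA)\longrightarrow\Aut\Gamma(\mA)\]
is an isomorphism if and only if $\mA$ is connected.
\end{cor}

Being reduced is only a normalization. The \emph{hull} $\widehat C$ of a closed set $C$ is the union of $C$ with those components of $M\sm C$ that contain no vertex.

\begin{cor}\label{cor:hull}
Let $\mA$ and $\mB$ be arbitrary connected systems on $M$ and $N$. For every isomorphism $\phi\colon\Gamma(\mA)\to\Gamma(\mB)$, there is a unique homeomorphism $f\colon M\to N$ with $f(\widehat a)=\widehat{\phi(a)}$ for all $a\in\mA$.
\end{cor}

\subsection{Consequences for curves, spheres and knots}

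The hypotheses of Theorem~\ref{thm:main} are usually easy to check. By an \emph{isotopy class} we mean a $\Homeo_0(M)$--orbit.

\begin{cor}\label{cor:examples}
The following systems are connected and reduced, so that each determines $M$ and satisfies $\Aut\Gamma(\mA)=\Homeo(M,\mA)$.
\begin{enumerate}
\item Any system with a member that lies in a coordinate ball.
\item Any system of two-sided, locally flat hypersurfaces whose isotopy classes form a connected graph, where classes are joined if they have disjoint representatives.
\item The isotopy class of any nondegenerate continuum that does not separate $M$ and can be isotoped off itself.
\end{enumerate}
\end{cor}

The second item contains the theorem of~\cite{LMPVY}. It also covers the fine graphs of nonseparating curves in genus at least two, of essential separating curves in genus at least three, and of essential spheres in a connected sum of copies of $S^1\times S^2$. The third item covers every isotopy class of tame knots in a closed $3$--manifold. We do not treat noncompact manifolds, or the adjacency relations of~\cite{LRW,BMS}.

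\subsection{First order theory}

The classical curve graph is $\omega$--stable, by a theorem of Disarlo, Koberda and de la Nuez Gonz\'alez~\cite{DKN}. The fine curve graph is at the opposite extreme.

\begin{thm}\label{thm:arith}
The fine curve graph of a closed orientable surface of genus at least two interprets second order arithmetic, with parameters. In particular, its first order theory is unstable and undecidable.
\end{thm}

\subsection{Organization of the paper}

Section~\ref{sec:background} collects facts about arcs and continua. Section~\ref{sec:limits} extends a graph isomorphism to limits of sequences of vertices. Section~\ref{sec:local} recovers the points lying between two disjoint vertices, and Section~\ref{sec:gluing} glues the resulting maps to prove Theorem~\ref{thm:main} and its corollaries. Theorem~\ref{thm:arith} is proved in Section~\ref{sec:arith}.

\section{Background}\label{sec:background}

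\subsection{Results from the topology of manifolds}

Write $d=\dim M$, and fix a metric on $M$. If $d=2$, we also fix a PL structure. A \emph{ball} is a closed round ball in a chart. For an open set $O$, let $G(O)$ be the group generated by the homeomorphisms that are supported in balls contained in $O$. It lies in $\Homeo_0(M)$ by the Alexander trick.

Suppose that $O$ is connected. Since $d\geq2$, the group $G(O)$ acts $n$--transitively on $O$ for every $n$. If $d\geq3$, then $O$ cannot be disconnected by a relatively closed set of dimension at most one~\cite[Chapter IV]{HW}.

If $F$ is closed and $C$ is a connected set disjoint from $F$, let $U(F;C)$ be the component of $M\sm F$ containing $C$. For disjoint continua $a$ and $c$, the region \emph{between} them is
\[\Omega(a,c)=U(a;c)\cap U(c;a).\]

\begin{lemma}\label{lem:between}
Let $a$ and $c$ be disjoint continua.
\begin{enumerate}
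\item We have $U(a;c)\cup U(c;a)=M$. The set $\Omega(a,c)$ is the union of the components of $M\sm(a\cup c)$ whose boundary meets both $a$ and $c$.
\item If $q_1\in a\cup\Omega(a,c)$ and $q_2\in\Omega(a,c)$ are distinct, then there are disjoint connected open sets $O_1\supseteq a\cup\{q_1\}$ and $O_2\supseteq c\cup\{q_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $M\sm U(a;c)$ is the union of $a$ with some components of $M\sm a$, each of which accumulates on $a$. It is therefore connected, and it lies in $U(c;a)$. A point outside $a\cup c$ belongs to $U(a;c)$ exactly when a path joins it to $c$ avoiding $a$. This happens exactly when its component in $M\sm(a\cup c)$ accumulates on $c$, which proves (1).

For (2), it suffices to find disjoint continua containing the two sets. If $q_1\in a$, use $a$ and the union of $c$ with a path to $q_2$ in $U(a;c)$. Otherwise, let $E_i$ be the component of $\Omega(a,c)$ containing $q_i$. Choose balls $D_1$ and $D_2$ centered at points of $a\cap\partial E_1$ and $c\cap\partial E_2$, so small that $a\cup D_1$ and $c\cup D_2$ are disjoint. Some $h\in G(E_1\cup E_2)$ takes a point of $D_i\cap E_i$ to $q_i$ for $i=1,2$. Now use $h(a\cup D_1)$ and $h(c\cup D_2)$.
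\end{proof}

A \emph{whisker} at a proper continuum $a$ is a closed, locally flat embedding $\alpha\colon(0,1]\to M\sm a$, which we identify with its image. Thus, in suitable charts, $\alpha$ is a half-line near its \emph{tip} $\alpha(1)$ and a line near its other points. The set $a\cup\alpha$ is a continuum, and the initial segments $\alpha(0,t]$ are again whiskers.

\begin{lemma}\label{lem:whisker}
Let $a$ be a proper subcontinuum with more than one point, and let $W$ be a component of $M\sm a$.
\begin{enumerate}
\item Let $\alpha$ be a whisker at $a$, let $O$ be open with $\alpha\subseteq O\subseteq W$, and let $K\subseteq W$ be compact. Then $h(K)\cap\alpha=\varnothing$ for some $h\in G(O)$.
\item If $\alpha\subseteq W$ is a whisker at $a$, then $W\sm\alpha$ is connected.
\item Let $E$ be $W$ or a component of some $\Omega(a,c)$, and let $r\in a$. There is a straight segment in a chart, with one end in $a\sm\{r\}$ and all other points in $E$. Every point of $E$ is the tip of a whisker in $E$ whose closure is an arc.
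\end{enumerate}
\end{lemma}

\begin{proof}
Call $s,t\in(0,1]$ equivalent if an element of $G(O)$ takes $\alpha(0,s]$ onto $\alpha(0,t]$. Sliding along $\alpha$ in a flattening chart shows that the classes are open, so there is only one. For small $t$, the segment $\alpha(0,t]$ misses $K$, and (1) follows. For (2), join two points $u,v\in W\sm\alpha$ by a path $K\subseteq W$, and apply (1) with $O=W\sm\{u,v\}$.

For (3), note that $a\cap\partial E$ is nonempty. If it were $\{r\}$, then a small punctured ball about $r$ would meet $E$ and miss $\partial E$. It would then lie in $E$, and $r$ would be isolated in $a$. So there is another point $r_1\in a\cap\partial E$. Travel straight from a nearby point of $E$ toward $r_1$, and stop upon reaching $a$. Deleting the endpoint in $a$ gives a whisker, whose tip can be moved anywhere in $E$ by $G(E)$.
\end{proof}

On surfaces we will need a standard surgery, similar to the unicorn construction of~\cite{HPW}.

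\begin{lemma}\label{lem:surgery}
Let $d=2$, let $F$ be closed, and let $p\notin F$. Consider PL arcs that end at $p$ and meet $F$ exactly in their initial points. Let $\rho$ and $\rho^*$ be two such arcs with distinct initial points, meeting away from $p$ in finitely many transverse crossings. Then there is a sequence of such arcs
\[\rho=\rho_0,\rho_1,\ldots,\rho_{2m+1}=\rho^*,\]
starting alternately at these two initial points, in which consecutive arcs meet only at $p$.
\end{lemma}

\begin{proof}
We induct on the number of crossings, the case of none being trivial. Let $u$ be the first crossing along $\rho$, and $u^*$ the first along $\rho^*$. Let $\sigma$ follow $\rho$ until just before $u$, and then run beside $\rho^*$ to $p$. Let $\sigma^*$ follow $\rho^*$ until just before $u^*$, and then run beside $\rho$ to $p$. Then $\rho\cap\sigma^*=\sigma\cap\rho^*=\{p\}$.

The arcs $\sigma$ and $\sigma^*$ cross at most once near each old crossing, and nowhere else. They do not cross near $u$. Indeed, if $u\neq u^*$ then $\sigma^*$ stays away from $u$, and if $u=u^*$ then the two arcs turn in opposite quadrants. Apply the inductive hypothesis to $\sigma^*$ and $\sigma$.
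\end{proof}

\subsection{Results about systems of continua}

Let $\mA$ be a system on $M$. A single vertex can be made to record infinitely many points at once.

\begin{lemma}\label{lem:thread}
Let $O$ be a connected open set that contains a vertex.
\begin{enumerate}
\item Every finite subset of $O$ lies on a vertex contained in $O$.
\item If $q_n\to q\in O$, then some vertex in $O$ contains $q_n$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices are infinite, so (1) follows from the transitivity of $G(O)$. For (2), take a vertex $z\subseteq O$ through $q$. Choose a chart centered at $q$ whose unit ball lies in $O$ and does not contain $z$. We may assume that $q_n\neq q$ and, after passing to a subsequence, that the shells
\[A_n=\{x : |q_n|/2<|x|<2|q_n|\}\]
are disjoint and lie in the unit ball. Each $A_n$ is connected, and it meets $z$ because $z$ is connected. Choose $h_n\in G(A_n)$ taking a point of $z$ to $q_n$. The infinite product $h$ of the $h_n$ is a homeomorphism supported in the unit ball, and $h(z)$ is the required vertex.
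\end{proof}

By the first part, $M\sm\widehat C$ is the union of the vertices disjoint from $C$. Hence $\widehat C\subseteq\widehat D$ if and only if every vertex that misses $D$ also misses $C$.

The \emph{limit set} of a sequence of vertices $s=(x_n)$ is
\[L(s)=\bigcap_m\overline{\bigcup_{n\geq m}x_n}.\]
We write $\widehat L(s)$ for its hull. Each vertex is the limit set of a constant sequence.

\begin{lemma}\label{lem:hulls}
Disjoint limit sets have disjoint hulls.
\end{lemma}

\begin{proof}
Suppose that $L(s)\cap L(t)=\varnothing$. Each point of $L(t)$ lies in a continuum $K\subseteq L(t)$ which is the Hausdorff limit of a subsequence of $t$. The component $U(L(s);K)$ contains almost all terms of that subsequence. Thus $L(t)$ misses $\widehat L(s)$, and symmetrically $L(s)$ misses $\widehat L(t)$.

Let $E$ be a component of $M\sm L(s)$ that contains no vertex. Then $\overline E$ is connected, misses $L(t)$, and meets $L(s)$. It therefore lies in a component of $M\sm L(t)$ that is not part of $\widehat L(t)$.
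\end{proof}

\begin{lemma}\label{lem:approx}
Let $C$ be a continuum, and let $C_0\subseteq C$ be a dense connected subset containing a vertex $a$. Let $F$ be a closed set disjoint from $C_0$. Then $C=L(s)$ for a sequence $s$ whose terms all meet $a$ and miss $F$.
\end{lemma}

\begin{proof}
Choose points $w_n\in C_0$ such that every tail of $(w_n)$ is dense in $C$. Remove $F$ from the open $1/n$--neighborhood of $C$, and let $O_n$ be the component containing $C_0$. By Lemma~\ref{lem:thread}, some vertex $x_n\subseteq O_n$ contains $w_n$ and a point of $a$. Take $s=(x_n)$.
\end{proof}

\section{Limits of sequences of vertices}\label{sec:limits}

Until Theorem~\ref{thm:main} is proved, we fix $\mA$, $\mB$ and $\phi$ as in its statement, and abbreviate $\phi(z)$ to $z'$. Everything we prove about $\phi$ also applies to $\phi^{-1}$.

We first show that the graph detects limit sets. Testing convergence by vertices that meet infinitely many terms of a sequence is an idea of Farb and Margalit, who used it for curves shrinking to a point; see~\cite{LMPVY}.

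\begin{lemma}\label{lem:detect}
Let $s=(x_n)$ and $t$ be sequences of vertices, and let $z$ be a vertex.
\begin{enumerate}
\item $L(s)\subseteq z$ if and only if every vertex disjoint from $z$ is disjoint from almost all $x_n$.
\item $L(s)\cap z=\varnothing$ if and only if for every sequence $(y_n)$ with limit set contained in $z$, we have $x_n\cap y_n=\varnothing$ for almost all $n$.
\item $L(s)\cap L(t)=\varnothing$ if and only if, whenever $\widehat L(s_1)\subseteq\widehat L(s)$ and $\widehat L(t_1)\subseteq\widehat L(t)$, the $n$th terms of $s_1$ and $t_1$ are disjoint for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forward implications follow from compactness of $M$, together with Lemma~\ref{lem:hulls} in the case of (3).

Suppose that $q\in L(s)\sm z$. Since $\mA$ is reduced, the component of $q$ in $M\sm z$ contains a vertex. By Lemma~\ref{lem:thread}, it contains a vertex meeting infinitely many $x_n$. This proves (1).

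Suppose that $q\in L(s)\cap z$, and choose $q_k\in x_{n_k}$ converging to $q$. Let $h_k$ take $q$ to $q_k$, with supports in balls shrinking to $q$. Put $y_{n_k}=h_k(z)$, and $y_n=z$ for all other $n$. This sequence has limit set $z$, which proves (2).

Finally, suppose that $q\in L(s)\cap L(t)$. Perturbing subsequences of $s$ and $t$ in balls shrinking to $q$, we obtain $s_1$ and $t_1$ whose terms all contain $q$, with $L(s_1)\subseteq L(s)$ and $L(t_1)\subseteq L(t)$. This proves (3).
\end{proof}

\begin{prop}\label{prop:extend}
For a limit set $C=L(s)$ in $M$, the closed set $C^\phi=\widehat L(\phi s)\subseteq N$ depends only on $C$. For limit sets $C,D$ and a vertex $z$, the following hold.
\begin{enumerate}
\item $z\cap C=\varnothing$ if and only if $z'\cap C^\phi=\varnothing$.
\item If $C\subseteq D$ then $C^\phi\subseteq D^\phi$.
\item $C\cap D=\varnothing$ if and only if $C^\phi\cap D^\phi=\varnothing$.
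\item $\partial C^\phi\subseteq L(\phi s)$ for every $s$ with $L(s)=C$.
\end{enumerate}
\end{prop}

\begin{proof}
By the first two parts of Lemma~\ref{lem:detect}, the map $\phi$ takes the vertices missing $L(s)$ onto the vertices missing $L(\phi s)$. This gives independence of $s$, items (1) and (2), and the fact that $\phi$ and $\phi^{-1}$ preserve inclusions between hulls of limit sets. Item (3) then follows from Lemma~\ref{lem:detect}(3) and Lemma~\ref{lem:hulls}. Item (4) holds because $C^\phi\sm L(\phi s)$ is open.
\end{proof}

\section{Recovering the points between two vertices}\label{sec:local}

We will represent a point $p$ by two limit sets that meet only at $p$. Their images intersect, but a priori they could do so in a large set. The main step is to show that the boundary of this intersection does not change when the two limit sets are rerouted away from $p$.

\subsection{Arms and contacts}

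For each $p\in M$, fix a chart centered at $p$, which is PL if $d=2$. An \emph{arm} at $p$ is a set $x=a\cup\alpha$, where $a$ is a vertex missing $p$, called the \emph{root}, and $\alpha$ is an arc that meets $a$ exactly in its initial point and ends in a radial segment at $p$. If $d=2$, we require $\alpha$ to be PL. Every connected open set containing $a\cup\{p\}$ contains an arm at $p$ with root $a$. Arms are limit sets by Lemma~\ref{lem:approx}.

A \emph{contact} at $p$ is a pair of arms $(x,y)$ with $x\cap y=\{p\}$. Two contacts differ by a \emph{move} if they share one arm, and their other arms coincide near $p$. A move may change a root.

\begin{lemma}\label{lem:complete}
Let $x=a\cup\alpha$ be an arm at $p$, and let $c$ be a vertex disjoint from $x$. Let $U\subseteq M\sm a$ be a connected open set containing $c\cup\{p\}$. Suppose that $d\geq3$, or that $U$ is a component of $M\sm a$. Then there is a contact $(x,y)$ with $y\subseteq U$ rooted at $c$, and $y$ may end in any prescribed radial direction other than that of $\alpha$.
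\end{lemma}

\begin{proof}
The set $U\sm\alpha$ is connected, by dimension if $d\geq3$ and by Lemma~\ref{lem:whisker}(2) if $d=2$. Take a short radial segment $\sigma$ in the prescribed direction. Join $c$ to $\sigma\sm\{p\}$ by an arc in $U\sm\alpha$ that meets $c\cup\sigma$ only at its ends, and continue along $\sigma$.
\end{proof}

In particular, there is a contact with roots $a$ and $c$ at every point of $\Omega(a,c)$.

\begin{lemma}\label{lem:reroute}
Let $(x,y)$ be a contact at $p$ with roots $a$ and $c$. Let $U\subseteq M\sm a$ be a connected open set containing $c\cup\{p\}$. Then finitely many moves take $(x,y)$ to a contact $(x^*,y^*)$ with the same roots and with $y^*\subseteq U$.
\end{lemma}

\begin{proof}
If $d\geq3$, one move suffices by Lemma~\ref{lem:complete}. Let $d=2$, and write $x=a\cup\alpha$ and $y=c\cup\gamma$. Choose an arm $c\cup\gamma^*\subseteq U$ with $\gamma^*$ in general position with respect to $\alpha$. Lemma~\ref{lem:surgery}, with $F=a\cup c$, gives arcs $\alpha=\rho_0,\ldots,\rho_{2m+1}=\gamma^*$. Put $\rho_{-1}=\gamma$. Consecutive arcs determine contacts with roots $a$ and $c$.

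It remains to match the arcs near $p$. Choose a small PL disk $B\subseteq U\sm c$ about $p$ that meets each $\rho_i$ in a radius. For $i=1,\ldots,2m+1$ in turn, replace $\rho_i\cap B$ by a PL arc with the same endpoints, and otherwise in the interior of $B$. Choose it to meet the current $\rho_{i-1}$ only at $p$, and to end along the current $\rho_{i-2}$. This is possible because $\rho_{i-1}\cap B$ is a slit from $\partial B$ to $p$, which does not separate $B$. Successive contacts now differ by moves, and the last arc still lies in $U$.
\end{proof}

\subsection{The image of a contact}

For a contact $(x,y)$, put
\[P(x,y)=\partial(x^\phi\cap y^\phi)\subseteq N.\]

\begin{lemma}\label{lem:move}
The set $P(x,y)$ is nonempty, equals both $\partial x^\phi\cap y^\phi$ and $x^\phi\cap\partial y^\phi$, and is unchanged by moves.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:extend} throughout. The closed set $x^\phi\cap y^\phi$ is nonempty. It is proper, since $x^\phi$ misses the image of the root of $y$. As $N$ is connected, $P(x,y)\neq\varnothing$.

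By Lemma~\ref{lem:approx} with $C_0=x\sm\{p\}$, we have $x=L(s)$ for a sequence whose terms miss $y$. The terms of $\phi s$ miss $y^\phi$, and so $\partial x^\phi\subseteq L(\phi s)$ misses the interior of $y^\phi$. The same holds with $x$ and $y$ exchanged. Hence
\[\partial x^\phi\cap y^\phi=\partial x^\phi\cap\partial y^\phi=x^\phi\cap\partial y^\phi=P(x,y).\]

Now let $(x,y_1)$ and $(x,y_2)$ differ by a move. Shorten the arc of $y_1$ slightly, to obtain a continuum $y_0$ which contains the root of $y_1$ and satisfies
\[y_0\cap x=\varnothing,\qquad y_1\subseteq y_0\cup y_2.\]
Write $x=L(s)$, where now the terms of $s$ miss $y_1\cup y_2$. Let $q\in P(x,y_1)$. Then $q\in L(\phi s)$, and $q\notin y_0^\phi$ because $q\in x^\phi$.

Suppose that $q\notin y_2^\phi$. Choose a connected open neighborhood $O$ of $q$ that misses $y_0^\phi\cup y_2^\phi$. Some term of $\phi s$ meets $O$, and this term also misses $y_0^\phi\cup y_2^\phi$. Moving it by $G(O)$, we obtain a vertex $z'$ that contains $q$ and misses $y_0^\phi\cup y_2^\phi$. Then $z$ meets $y_1$ but misses $y_0\cup y_2$, which is absurd. Thus $q\in\partial x^\phi\cap y_2^\phi=P(x,y_2)$. The reverse inclusion follows by symmetry.
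\end{proof}

\subsection{The local homeomorphism}

\begin{prop}\label{prop:local}
Let $a$ and $c$ be disjoint vertices. There is a homeomorphism
\[f_{a,c}=f_{c,a}\colon\Omega(a,c)\longrightarrow\Omega(a',c')\]
such that $P(x,y)=\{f_{a,c}(p)\}$ for every contact $(x,y)$ at $p$ with roots $a$ and $c$. The corresponding map for $\phi^{-1}$ is $f_{a,c}^{-1}$.
\end{prop}

\begin{proof}
Write $\Omega=\Omega(a,c)$ and $\Omega'=\Omega(a',c')$. Fix a contact $(x,y)$ at $p\in\Omega$ with roots $a$ and $c$, and let $P=P(x,y)$.

\medskip
\noindent{\bf Locating the image.} We claim that for every vertex $u$ disjoint from $c$,
\begin{equation}\label{eq:locate}
p\in U(a\cup u;c)\quad\Longrightarrow\quad P\subseteq U(a'\cup u';c').
\end{equation}
By Lemmas~\ref{lem:reroute} and~\ref{lem:move}, we may assume that $y$ misses $a\cup u$. By Lemma~\ref{lem:approx}, we have $y=L(t)$ for a sequence whose terms meet $c$ and miss $a\cup u$. The terms of $\phi t$ then lie in $U(a'\cup u';c')$. Since $P\subseteq\partial y^\phi\subseteq L(\phi t)$, the set $P$ lies in the closure of this component. Since $y^\phi$ misses $a'\cup u'$, it lies in the component itself.

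The claim also holds with $a$ and $c$ exchanged. Taking $u=a$ in the one statement and $u=c$ in the other gives $P\subseteq\Omega'$.

\medskip
\noindent{\bf The image is a point.} Suppose that $P$ contains distinct points $q_1$ and $q_2$. By Lemmas~\ref{lem:between}(2) and~\ref{lem:thread}(1), there are vertices $u'\ni q_1$ and $v'\ni q_2$ such that $u'$ meets $a'$, $v'$ meets $c'$, and $a'\cup u'$ is disjoint from $c'\cup v'$. Then $a\cup u$ and $c\cup v$ are disjoint continua. By Lemma~\ref{lem:between}(1), the point $p$ lies in $U(a\cup u;c)$ or in $U(c\cup v;a)$. By \eqref{eq:locate}, the set $P$ misses $u'$ or $v'$, a contradiction.

\medskip
\noindent{\bf Bijectivity.} Choosing a contact at each point, we obtain a map $f\colon\Omega\to\Omega'$. Doing the same for $\phi^{-1}$ gives $g\colon\Omega'\to\Omega$. Suppose that $r=g(f(p))$ differs from $p$. Lemma~\ref{lem:between}(2) gives disjoint connected open sets containing $a\cup\{r\}$ and $c\cup\{p\}$. Choose a vertex $u\ni r$ in the first of these. Then $p\in U(a\cup u;c)$. Applying \eqref{eq:locate} to $\phi$ and then to $\phi^{-1}$, we find that $r\in U(a\cup u;c)$, although $r\in u$.

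So $g\circ f$ is the identity, and symmetrically so is $f\circ g$. This holds for all choices of contacts on both sides, so $f$ does not depend on the choices.

\medskip
\noindent{\bf Continuity.} Suppose that $p_n\to p$ in $\Omega$ while $f(p_n)\to q\neq f(p)$ in $N$. We have $q\in\Omega'\cup a'\cup c'$, and by symmetry we may assume that $q\notin c'$. Choose disjoint connected open sets containing $a'\cup\{q\}$ and $c'\cup\{f(p)\}$. By Lemma~\ref{lem:thread}(2), some vertex $u'$ in the first set contains $f(p_n)$ for infinitely many $n$.

Now $f(p)\in U(a'\cup u';c')$, so $p\in U(a\cup u;c)$ by \eqref{eq:locate} for $\phi^{-1}$. This open set contains almost all $p_n$. Then \eqref{eq:locate} gives $f(p_n)\notin u'$ for almost all $n$, a contradiction. Since $N$ is compact, $f$ is continuous, and the same argument applies to $g$.
\end{proof}

\section{Gluing, and Theorem~\ref{thm:main}}\label{sec:gluing}

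\subsection{Changing one root}

We show that $f_{a,c}(p)$ does not depend on $c$. Moves do not immediately give this, because two choices of $c$ may together separate $p$ from $a$. We use whiskers instead.

\begin{lemma}\label{lem:overlap}
Let $a$ be a vertex, and let $W$ be a component of $M\sm a$.
\begin{enumerate}
\item Any whisker at $a$ in $W$, and any two disjoint such whiskers, lie in $\Omega(a,c)$ for some vertex $c$.
\item If a whisker $\alpha$ at $a$ lies in $\Omega(a,c_1)\cap\Omega(a,c_2)$, then $f_{a,c_1}=f_{a,c_2}$ on $\alpha$.
\item If a whisker $\alpha$ at $a$ lies in $\Omega(a,c)$, then $f_{a,c}(\alpha)$ is a whisker at $a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mA$ is reduced, $W$ contains a vertex. By Lemma~\ref{lem:whisker}(1), we can push it off the first whisker, and then off the second by a homeomorphism supported away from the first. Call the result $c$. The union of $a$ with the whiskers is connected and misses $c$, so the whiskers lie in $W\cap U(c;a)=\Omega(a,c)$. This proves (1).

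For (2), let $p\in\alpha$. A connected open neighborhood of $a\cup\alpha$ that misses $c_1\cup c_2$ contains an arm $x$ at $p$ with root $a$. By Lemma~\ref{lem:complete}, there are contacts $(x,y_1)$ and $(x,y_2)$, with $y_i$ rooted at $c_i$, which differ by a move. Apply Lemma~\ref{lem:move}.

For (3), the set $f_{a,c}(\alpha)$ is locally flat and closed in $\Omega(a',c')$. We must check that it does not accumulate on $c'$. Let $K$ be the closure of a connected open neighborhood of $a\cup\alpha$, chosen so that $K\cap c=\varnothing$. Each $p\in\alpha$ has an arm $x\subseteq K$ with root $a$, and so $f_{a,c}(p)\in x^\phi\subseteq K^\phi$. The closed set $K^\phi$ misses $c'$.
\end{proof}

\begin{lemma}\label{lem:tips}
For $i=1,2$, let $\alpha_i\subseteq\Omega(a,c_i)$ be a whisker at $a$ with tip $p$. If $\alpha_1\cap\alpha_2=\{p\}$, then $f_{a,c_1}(p)=f_{a,c_2}(p)$.
\end{lemma}

\begin{proof}
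Write $f_i=f_{a,c_i}$ and $\beta_i=f_i(\alpha_i)$. Let $p_i\in\alpha_i$ be points that are not both $p$. The initial segments ending at $p_1$ and $p_2$ are disjoint whiskers, so they lie in a common region $\Omega(a,c)$. By Lemma~\ref{lem:overlap}(2),
\[f_1(p_1)=f_{a,c}(p_1)\neq f_{a,c}(p_2)=f_2(p_2).\]
Thus, if $f_1(p)\neq f_2(p)$, then $\beta_1$ and $\beta_2$ are disjoint whiskers at $a'$.

These whiskers lie in the same component of $N\sm a'$. Indeed, $c_1$ and $c_2$ both lie in the component of $p$ in $M\sm a$, so some vertex disjoint from $a$ meets both, and $\phi$ preserves this property. By Lemma~\ref{lem:overlap} for $\phi^{-1}$, there is a vertex $b$ such that $\beta_1\cup\beta_2\subseteq\Omega(a',b')$, and $f_{a,b}^{-1}$ agrees with $f_i^{-1}$ on $\beta_i$. The injective map $f_{a,b}^{-1}$ then sends both tips to $p$, a contradiction.
\end{proof}

\begin{prop}\label{prop:root}
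For a fixed vertex $a$, the maps $f_{a,c}$ are restrictions of a single continuous map $f_a\colon M\sm a\to N\sm a'$.
\end{prop}

\begin{proof}
The open sets $\Omega(a,c)$ cover $M\sm a$, by Lemmas~\ref{lem:whisker}(3) and~\ref{lem:overlap}(1). Let $p\in\Omega(a,c_1)\cap\Omega(a,c_2)$, and let $E_i$ be the component of $p$ in $\Omega(a,c_i)$. We must show that $f_{a,c_1}(p)=f_{a,c_2}(p)$.

Suppose first that $d=2$. By Lemma~\ref{lem:whisker}(3), applied in PL charts, there are PL arcs from distinct points of $a$ to $p$, otherwise contained in $E_1$ and $E_2$ respectively. Put them in general position, and apply Lemma~\ref{lem:surgery} with $F=a$. Each arc in the resulting sequence is a whisker once its initial point is deleted, and so lies in some region $\Omega(a,c)$. Apply Lemma~\ref{lem:tips} to consecutive arcs.

Now let $d\geq3$, and let $D\subseteq E_1\cap E_2$ be a connected open neighborhood of $p$. Choose a whisker $\alpha_1\subseteq E_1$ with tip $p$ whose closure is an arc. By Lemma~\ref{lem:whisker}(3), there is a short whisker in $E_2$ that misses $\alpha_1$. Since $E_2\sm\alpha_1$ is connected, an element of $G(E_2\sm\alpha_1)$ moves its tip into $D$. An element of $G(D)$ then moves the tip to $p$.

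The resulting whisker $\alpha_2$ first meets $\alpha_1$ at a point $r\in D$. Lemma~\ref{lem:tips}, applied to the two initial segments ending at $r$, gives $f_{a,c_1}(r)=f_{a,c_2}(r)$. As $D$ was arbitrary, the conclusion follows by continuity.
\end{proof}

\subsection{The global homeomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p\in M$. By transitivity, some vertex misses $p$. We show that $f_a(p)$ is the same for all such vertices $a$.

\medskip
\noindent{\bf Adjacent vertices.} Let $a$ and $c$ be disjoint vertices missing $p$. If $p\in\Omega(a,c)$, then $f_a(p)=f_{a,c}(p)=f_c(p)$. Otherwise, we may assume that the component $W$ of $p$ in $M\sm a$ does not contain $c$. Choose a vertex $b$ with $p\in\Omega(a,b)$, so that $b\subseteq W$. The connected set $W$ misses $c$, so $p\in U(c;b)$. The connected set $a\cup U(a;c)$ misses $b$, so $p\in U(b;a)=U(b;c)$. Hence $p\in\Omega(b,c)$, and
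\[f_a(p)=f_b(p)=f_c(p).\]

\medskip
\noindent{\bf Arbitrary vertices.} Join two vertices missing $p$ by a path $a_0,\ldots,a_m$ in $\Gamma(\mA)$. If $p\in a_i$, let $O=U(a_{i-1}\cup a_{i+1};a_i)$. The proper continuum $a_i$ is not open, so some $h\in G(O)$ takes a point of $O\sm a_i$ to $p$. Replace $a_i$ by $h(a_i)$. After finitely many replacements, all vertices of the path miss $p$, and the previous step applies to each edge.

\medskip
\noindent{\bf Conclusion.} The maps $f_a$ therefore glue to a continuous map $f\colon M\to N$, and $p\notin z$ implies $f(p)\notin z'$ for every vertex $z$. Let $g\colon N\to M$ be the corresponding map for $\phi^{-1}$.

By $2$--transitivity, for distinct points $p$ and $r$ there is a vertex $z$ that contains $r$ and misses $p$. Then $g(f(p))\notin z$, and so $g(f(p))\neq r$. It follows that $g\circ f$ is the identity, and symmetrically so is $f\circ g$. Consequently $p\in z$ if and only if $f(p)\in z'$, which says that $f(z)=\phi(z)$. Uniqueness holds because vertices separate points.
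\end{proof}

\subsection{Proofs of the corollaries}

Suppose that a vertex $a$ of an arbitrary system has a neighbor $c$. If $h$ is close to $h_0$ in $\Homeo_0(M)$, then $h(a)$ and $h_0(a)$ are both adjacent to $h_0(c)$. Thus the isotopy class of $a$ lies in one component of the graph. In particular, every component that has an edge is itself a system.

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
The connected case is Theorem~\ref{thm:main}. Suppose that $\Gamma(\mA)$ is disconnected. Since $\mA$ is reduced, every vertex has a neighbor, so every component is a system. Let a nontrivial element of $\Homeo_0(M)$ act on one component, and fix the others. A homeomorphism that preserves each member of a system is the identity, so this automorphism is nontrivial and is not induced by a homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
Each hull $\widehat a$ is a continuum, and it is proper because $a$ has a neighbor. The hulls thus form a system $\widehat\mA$. By Lemma~\ref{lem:hulls}, two vertices are disjoint exactly when their hulls are. It follows that $\widehat\mA$ is connected and reduced. Two vertices have the same hull exactly when they have the same neighbors. So $\phi$ induces an isomorphism $\Gamma(\widehat\mA)\to\Gamma(\widehat\mB)$, and Theorem~\ref{thm:main} applies.
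\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In case (1), every nonempty open set contains a vertex. Hence the system is reduced, and its graph has diameter at most three. In case (2), each vertex is bicollared~\cite{Br}, and so has a disjoint isotopic copy on each side. In case (3), the complement of a vertex is connected and contains a vertex. These two systems are therefore reduced, and they are connected by the observation above.
\end{proof}

\section{Second order arithmetic in the fine curve graph}\label{sec:arith}

Koberda and de la Nuez Gonz\'alez~\cite{KN} quantify over countable sets in homeomorphism groups by storing them in disjoint regions of a single object. We use the same device, storing an infinite grid in two curves.

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
By Lemma~\ref{lem:thread}, two vertices in the complement of finitely many given curves lie in the same component exactly when some vertex in that complement meets both. Fix an essential open annulus $A$ whose closure lies in a larger one $A_1$, each bounded by two vertices. The sets of vertices contained in $A$ and in $A_1$ are then definable with parameters. Call the first set $\mV$.

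Each $x\in\mV$ divides $A$ into a lower side $A^-(x)$ and an upper side $A^+(x)$. A vertex $w\in\mV$ disjoint from $x$ lies in $A^-(x)$ exactly when some vertex in $A_1\sm x$ meets both $w$ and the lower boundary of $A$. Write $x\leq y$ if $y$ misses $A^-(x)$, or equivalently if $x$ misses $A^+(y)$. This relation is definable on $\mV$, because $A^-(x)$ is a union of vertices.

\medskip
\noindent{\bf Closed subsets of a curve.} Using graphs of functions in a collar, we see that every closed subset of $x\in\mV$ has the form $x\cap y$ with $y\geq x$, and also the form $x\cap w$ with $w\leq x$. For such $w$ and $y$ we have $w\cap y\subseteq x$. So for $y_1,y_2\geq x$, the inclusion $x\cap y_1\subseteq x\cap y_2$ holds exactly when every $w\leq x$ that meets $y_1$ also meets $y_2$.

This interprets the lattice of closed subsets of $x$, uniformly in $x$. Its atoms are the points of $x$, and connectedness is definable in it. Codes from below are definably matched with codes from above, by comparing the points they contain.

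\medskip
\noindent{\bf Comparing two curves.} Let $a,b\in\mV$. For $p\in a$ and $q\in b$, write $p\sim q$ if there are $z\leq a$ and $w\geq b$ such that $z\leq w$ and
\[z\cap a=\{p\},\quad z\cap a=z\cap w,\quad w\cap z=w\cap b,\quad w\cap b=\{q\}.\]
These are equalities between closed subsets of $a$, $z$, $w$ and $b$ respectively, so $\sim$ is definable. Clearly $p\sim q$ implies $p=q$.

\medskip
\noindent{\bf Building a grid.} Identify $A$ with $S^1\times(0,1)$. Take graphs of functions $a_0,b_0\in\mV$ with a transverse crossing $o$. Choose coordinates $(u,v)\in[-2,2]^2$ about $o$ in which $A^-(a_0)$ is $\{u<0\}$ and $A^+(b_0)$ is $\{v<0\}$. For $i,j\geq1$, put
\[H_j=\bigl[0,\tfrac65\,2^{-\lceil j/2\rceil}\bigr]\times\bigl[2^{-j},\tfrac{11}{10}\,2^{-j}\bigr],\qquad
V_i=\bigl[2^{-i},\tfrac{11}{10}\,2^{-i}\bigr]\times\bigl[0,\tfrac65\,2^{-i}\bigr].\]
Obtain $a$ from $a_0$ by adding the rectangles $H_j$ to its lower side. Obtain $b$ from $b_0$ by adding the rectangles $V_i$ to its upper side. Each family consists of disjoint rectangles shrinking to $o$, so $a,b\in\mV$. Both curves contain the set
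\[\Sigma=\{s_{ij}=(2^{-i},2^{-j}) : 1\leq i\leq j\leq 2i\}.\]

We claim that $s_{ij}\sim s_{ij}$. To construct $z$, start with a curve near the lower boundary of $A$. Push a finger through $A^-(a_0)\cap A^-(b_0)$, and then through $H_j\cap\{u\leq2^{-i}\}$, until it touches $a$ at $s_{ij}$. To construct $w$, start near the upper boundary. Push a finger through $A^+(a_0)\cap A^+(b_0)$, and then through $V_i\cap\{v\leq2^{-j}\}$, until it touches $b$ at $s_{ij}$. The two fingers meet only at $s_{ij}$, which proves the claim.

\medskip
\noindent{\bf Defining arithmetic.} Take $\Sigma\cup\{o\}$ as a parameter in the lattices of both $a$ and $b$, and identify the two copies of $\Sigma$ by $\sim$. Every subset of $\Sigma$ becomes closed when $o$ is added, so we may quantify over all subsets of $\Sigma$.

Two points of $\Sigma$ have the same index $j$ exactly when they lie in one component of the closure of the union of the bottom edges of the $H_j$. We take this closed subset of $a$ as another parameter. The resulting rows are definably ordered along an arc of $a$ ending at $o$. The columns are defined and ordered in the same way, using $b$ and the left edges of the $V_i$.

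Identify row $j$ with the integer $j$, and column $i$ with the first row it meets, which is row $i$. The step $s_{ij}\mapsto s_{i+1,j+1}$ is definable, and $s_{k,2k}$ is the last point of column $k$. For $k\leq i$, we have $i+k=j$ exactly when $s_{ij}$ exists and belongs to every subset of $\Sigma$ that contains $s_{k,2k}$ and is closed under this step. So addition is definable.

Quantification over sets now defines divisibility. The product $n(n+1)$ is the least common multiple of $n$ and $n+1$, so squaring and hence multiplication are definable. We have interpreted the positive integers with addition, multiplication and all subsets. Instability follows at once. Undecidability follows because it holds for every structure that interprets arithmetic, even with parameters~\cite{TMR}.
\end{proof}

\end{document}
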